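# A short proof of the minimax rate for additive functionals of discrete distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuchi and Sakuma stated the minimax rate for estimating $\sum_i\phi(p_i)$ from $n$ samples on $k$ symbols, when $\phi$ has a singularity of type $p^\alpha$ at zero and $0<\alpha<1$. We give a short, self-contained proof that needs two derivatives of $\phi$ instead of four. The upper bound comes from one convolution in the variable $\sqrt p$. The lower bound is a bias computation. The proof also yields a correction: for $\alpha\le1/2$ the rate is $k^2/(n\ln k)^{2\alpha}$, so the stated rate $k^2/(n\ln n)^{2\alpha}$ holds exactly when $\ln n\lesssim\ln k$.

## 1. Results

Let $P=(p_1,\dots,p_k)$ be a probability vector and let $\theta(P)=\sum_i\phi(p_i)$. Define
$$R(n,k)=\inf_{\hat\theta}\sup_P\mathbb E_P\big(\hat\theta-\theta(P)\big)^2,$$
where $\hat\theta$ is a function of $n$ independent samples from $P$. Fix $0<\alpha<1$. The positive constants $c,C$, and those implied by $\lesssim,\gtrsim,\asymp$, depend only on $\phi$, $\alpha$ and any constants in the hypotheses.

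### Previous results

Fukuchi and Sakuma [1] assume that $\phi\in C^4(0,1]$ and $|\phi^{(4)}(p)|=cp^{\alpha-4}+O(1)$. They also tacitly use continuity at $0$. Their main result (Theorems 1 and 2) states that, for $n\gtrsim k^{1/\alpha}/\ln k$,
$$R(n,k)\asymp\frac{k^2}{(n\ln n)^{2\alpha}}\qquad\text{if }\alpha\le\tfrac12\text{ and }k\gtrsim\ln^{4/3}n,\tag{A}$$
$$R(n,k)\asymp\frac{k^2}{(n\ln n)^{2\alpha}}+\frac{k^{2-2\alpha}}n\qquad\text{if }\alpha>\tfrac12,\tag{B}$$
and that $R(n,k)\gtrsim1$ for smaller $n$. Their extended version [2] states (A) for $k\gtrsim\ln^4n$ and leaves smaller $k$ open.

Earlier, Jiao, Venkat, Han and Weissman [3] proved these rates for $\phi(p)=p^\alpha$, assuming $\ln n\lesssim\ln k$ in (A). The proofs in [1,2] follow the method of [3] and of Wu and Yang [4].

Later general methods do not directly give the theorem. Hao and Orlitsky [5] use piecewise polynomials, but assume $\ln n\asymp\ln k$ and lose a small power of $n$ in the variance. Polyanskiy and Wu [6] reduce such problems to a modulus of continuity, which must still be evaluated.

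### What is new

We assume only the following.

**(H)** $\phi$ is continuous on $[0,1]$, is $C^2$ on $(0,1]$, and $|\phi''(p)|\asymp p^{\alpha-2}$ as $p\downarrow0$.

Section 2 shows that the assumption of [1] implies (H).

**Theorem.** *Under (H), for all $n\ge1$ and $k\ge2$,*
$$\frac{k^2}{\big((n+k\ln k)\ln k\big)^{2\alpha}}+\frac{k^{2-2\alpha}}n\;\lesssim\;R(n,k)\;\lesssim\;\frac{k^2}{(n\ln k)^{2\alpha}}+\frac{k^{2-2\alpha}}n .$$

**Corollary.** *Assume (H) and $n,k\ge2$.*

1. *If $n\lesssim k^{1/\alpha}/\ln k$, then $R(n,k)\gtrsim1$.*
2. *If $n\gtrsim k^{1/\alpha}/\ln k$ and $\alpha>1/2$, then (B) holds.*
3. *If $n\gtrsim k^{1/\alpha}/\ln k$ and $\alpha\le1/2$, then $R(n,k)\asymp k^2/(n\ln k)^{2\alpha}$, with no further condition on $k$. Hence the lower bound in (A) always holds, and the upper bound in (A) holds if and only if $\ln n\lesssim\ln k$.*

In particular, **(A) is false in part of its stated range.** Take $\phi(p)=p^\alpha$ and $k=\lceil\ln^4n\rceil$. The hypotheses of both [1] and [2] hold, but the risk exceeds (A) by a factor of order $(\ln n/\ln\ln n)^{2\alpha}$. The error in [1] is in the variance bound for the polynomial estimator (Appendix C). Rescaling from $[0,1]$ to $[0,\Delta]$ multiplies the $m$th coefficient by $\Delta^{-m}$, whereas that proof uses $\Delta^m$.

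Thus we prove the theorem of [1] wherever it is true, and give the correct rate in the rest of its range. We also settle the small-$k$ case left open in [2], and the question in [1, §5] of whether two derivatives suffice.

The proof is simplified as follows.

| Proof in [1], following [3,4] | Proof here |
|---|---|
| Sample splitting, a threshold, a best-polynomial estimator, and an interpolated, bias-corrected plug-in estimator | One convolution, estimated without bias |
| Separate bias and variance bounds for each estimator and for their combination | One pointwise inequality and one moment identity |
| Direct and converse theorems for moduli of smoothness | One use of Markov's polynomial inequality |
| Approximate probability vectors, concentration and conditioning of priors, and distances between Poisson mixtures | A comparison of expectations in the original model |

Besides elementary probability and complex analysis, we use the Hahn–Banach and Riesz representation theorems and **Markov's inequality**: a real polynomial $q$ of degree at most $L$ satisfies
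$$\max_{[0,\Delta]}|q'|\le\frac{2L^2}{\Delta}\max_{[0,\Delta]}|q|.$$

**Credit for ideas.** Unbiased estimation of a trigonometric approximation, and priors obtained by duality, appear for Gaussian noise in Lepski, Nemirovski and Spokoiny [7]. The square root is the classical variance-stabilizing transformation for Poisson data, and it underlies the partition in [5]. Our kernel is Jackson's. Lemma 1 is a form of the Poisson Segal–Bargmann isometry [8], equivalently of Charlier orthogonality; a polynomial version is used in [9]. We include its proof. Replacing coordinates one at a time is Lindeberg's device.

## 2. Preliminaries

Suppose $\psi'$ is continuous and $|\psi'(p)|\asymp p^{-\beta}$ near $0$, with $\beta>1$. Then $\psi'$ has constant sign near $0$, and integration gives $|\psi(p)|\asymp p^{1-\beta}$ as $p\downarrow0$. Applying this twice shows that the assumption of [1] implies (H). Applying it to (H) gives $|\phi'(p)|\asymp p^{\alpha-1}$ near $0$.

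Subtracting a known constant, we may assume $\phi(0)=0$. Integrating from $0$ then gives $|\phi(p)|\asymp p^\alpha$ near $0$. Extend $\phi$ to a $C^2$ function on $(0,\infty)$ that vanishes on $[2,\infty)$. For some $p_0\in(0,1/4]$ and $j=0,1,2$, we now have
$$|\phi^{(j)}(p)|\lesssim p^{\alpha-j}\quad(p>0),\qquad|\phi^{(j)}(p)|\gtrsim p^{\alpha-j}\quad(0<p\le p_0).\tag{1}$$

## 3. The upper bound

Put $\lambda=n/2$ and $(N)_j=N(N-1)\cdots(N-j+1)$. Let $Z$ be a complex Gaussian variable with density $e^{-|z|^2}/\pi$, so that $\mathbb E|Z|^2=1$ and $\mathbb Ee^{|Z|^2/2}=2$.

**Lemma 1.** *Let $f(z)=\sum_ja_jz^j$ be entire, with real coefficients and $|f(z)|\le\gamma e^{\gamma|z|}$ for some $\gamma$. For $N\sim\mathrm{Poi}(\lambda p)$, put*
$$g(N)=\sum_{j=0}^Na_j\frac{(N)_j}{\lambda^j},\qquad W=p+\sqrt{p/\lambda}\,Z.$$
*Then $\mathbb Eg(N)=f(p)$, and $\mathbb E(g(N)-y)^2=\mathbb E|f(W)-y|^2$ for every real $y$.*

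*Proof.* Cauchy's estimates give $\sum_j|a_j||z|^j\le2\gamma e^{2\gamma|z|}$, which justifies the interchanges of sums and expectations below. The first claim follows from $\mathbb E(N)_j=(\lambda p)^j$.

For the second, replace $f$ by $f-y$ to reduce to $y=0$. The Poisson and Gaussian generating functions give
$$\mathbb E\big[(1+\sigma/\lambda)^N(1+\tau/\lambda)^N\big]=e^{p(\sigma+\tau)+p\sigma\tau/\lambda}=\mathbb Ee^{\sigma W+\tau\overline W}.$$
Comparing coefficients yields $\mathbb E[(N)_j(N)_l]/\lambda^{j+l}=\mathbb E[W^j\overline W{}^{\,l}]$. Multiply by $a_ja_l$ and sum. ∎

The next lemma controls both bias and variance. Put $\Phi(u)=\phi(u^2)$ for real $u$. By (1),
$$|\Phi^{(j)}(u)|\lesssim|u|^{2\alpha-j}\qquad(u\ne0,\ j=0,1,2).\tag{2}$$

**Lemma 2.** *Let $s>0$. Put $b(u)=\Phi'(u)$ for $u\ge s$, and $b(u)=0$ otherwise. There is an even entire function $F$, real on $\mathbb R$, such that*
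$$|F(u+w)-\Phi(u)-b(u)w|\lesssim s^{2\alpha}e^{8|w|/s}\qquad(u\ge0,\ w\in\mathbb C).\tag{3}$$

*Proof.* Fix $u\ge0$. For real $t$, let $D(t)=\Phi(u+st)-\Phi(u)-b(u)st$. We claim that
$$|D(t)|\lesssim s^{2\alpha}(1+|t|)^2.\tag{4}$$
If $u\ge s(1+|t|)$, this follows from Taylor's theorem, because $|\Phi''|\lesssim s^{2\alpha-2}$ on $[s,\infty)$. Otherwise $u$ and $|u+st|$ are at most $2s(1+|t|)$. Each of the three terms of $D(t)$ then satisfies (4), by (2) and the bound $|b(u)|\lesssim us^{2\alpha-2}$.

Let $K(z)=\kappa(\sin z/z)^4$, with $\kappa$ chosen so that $\int_{\mathbb R}K=1$. We have $|\sin z/z|\lesssim e^{|\operatorname{Im}z|}/(1+|z|)$ and $1+|t|\le e^{|v|}(1+|v-t|)$. Hence
$$|K(v-t)|\lesssim e^{8|v|}(1+|t|)^{-4}\qquad(v\in\mathbb C,\ t\in\mathbb R).\tag{5}$$
Define
$$F(z)=\int_{\mathbb R}\Phi(st)\,K(z/s-t)\,dt.$$
This function is entire by (5). It is even and real on $\mathbb R$ because $\Phi$ and $K$ are.

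The identities $\int K(v-t)\,dt=1$ and $\int tK(v-t)\,dt=v$ hold for real $v$, and hence for complex $v$ by analytic continuation. Therefore
$$F(u+sv)-\Phi(u)-b(u)sv=\int_{\mathbb R}D(t)K(v-t)\,dt.$$
Now (4) and (5) give (3). ∎

**The estimator.** Suppose first that we observe independent counts $N_i\sim\mathrm{Poi}(\lambda p_i)$. Apply Lemma 2 with
$$s^2=\frac{128}{\lambda\ln k}.$$
Since $F$ is even, $F(z)=f(z^2)$ for an entire function $f$. By (3) with $u=0$, Lemma 1 applies to $f$. Our estimator is $\sum_ig(N_i)$.

**Bias.** Let $N\sim\mathrm{Poi}(\lambda p)$ and $u=\sqrt p$. Taking $w=0$ in (3) gives
$$|\mathbb Eg(N)-\phi(p)|\lesssim s^{2\alpha}.$$

**Variance.** Let $u+w$ be a square root of $W$ with nonnegative real part. Then
$$u|w|\le|2u+w||w|=|W-p|=u|Z|/\sqrt\lambda.$$
So $|w|\le|Z|/\sqrt\lambda$; this also holds when $p=0$, since then $w=0$. As $f(W)=F(u+w)$, Lemma 1 and (3) give
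$$\operatorname{Var}g(N)\le\mathbb E|F(u+w)-\Phi(u)|^2\lesssim\frac{b(u)^2}\lambda+s^{4\alpha}\,\mathbb Ee^{\sqrt{2\ln k}\,|Z|}.$$
The last expectation is at most $2k$, because $\sqrt{2\ln k}\,|Z|\le\ln k+|Z|^2/2$.

**Risk.** Summing over the independent coordinates and using (2),
$$\mathbb E\Big(\sum_ig(N_i)-\theta(P)\Big)^2\lesssim k^2s^{4\alpha}+\frac1\lambda\sum_{i:\,p_i\ge s^2}p_i^{2\alpha-1}.$$
If $\alpha\ge1/2$, the last term is at most $k^{2-2\alpha}/\lambda$ by concavity. If $\alpha<1/2$, it is at most $ks^{4\alpha}/(\lambda s^2)\le k^2s^{4\alpha}$. This is the required bound for Poisson counts.

Given exactly $n$ samples, draw an independent $J\sim\mathrm{Poi}(n/2)$. The first $J$ terms of an infinite i.i.d. sample have independent $\mathrm{Poi}(\lambda p_i)$ counts. Use these counts if $J\le n$, and output $0$ otherwise. Chebyshev's inequality gives $\Pr(J>n)\le2/n$, and $|\theta(P)|\lesssim\sum_ip_i^\alpha\le k^{1-\alpha}$. The added risk is therefore $O(k^{2-2\alpha}/n)$. Averaging the estimate over $J$ removes the randomization without increasing the risk. This proves the upper bound. ∎

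## 4. The lower bound

**Lemma 3.** *Let $0<\Delta\le p_0$ and let $L\ge1$ be an integer. There are probability measures $\nu_0,\nu_1$ on $[0,\Delta]$ with the same moments up to order $L$ and*
$$\int\phi\,d(\nu_1-\nu_0)\gtrsim(\Delta/L^2)^\alpha.$$

*Proof.* Let $Q$ be a real polynomial of degree at most $L$, and put
$$\eta=\max_{[0,\Delta]}|\phi-Q|,\qquad q(x)=\frac{Q(x)-Q(0)}x,\qquad M=\max_{[0,\Delta]}|q|,\qquad\delta=\frac\Delta{4L^2}.$$
Since $\phi(0)=0$, we have $|\phi(x)-xq(x)|\le2\eta$ on $[0,\Delta]$. By (1), it follows that $|q|\le(2\eta+C\delta^\alpha)/\delta$ on $[\delta,\Delta]$. By Markov's inequality, $q$ varies by at most $M/2$ on $[0,\delta]$. Together these give $\delta M\le4\eta+2C\delta^\alpha$.

For $0<\varepsilon<1$, the lower bound in (1) now yields
$$c\varepsilon^\alpha\delta^\alpha\le|\phi(\varepsilon\delta)|\le2\eta+\varepsilon\delta M\le6\eta+2C\varepsilon\delta^\alpha.$$
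Since $\alpha<1$, a small fixed $\varepsilon$ gives $\eta\gtrsim\delta^\alpha$.

Thus, in $C[0,\Delta]$, the function $\phi$ is at distance $d\gtrsim\delta^\alpha$ from the polynomials of degree at most $L$. By Hahn–Banach and Riesz, some signed measure of norm $1$ annihilates these polynomials and integrates $\phi$ to $d$. Its total mass is zero, so it equals $(\nu_1-\nu_0)/2$ for two probability measures. ∎

Fix any estimator $\hat\theta$, and let $r^2$ be its maximum risk. Put $m=k-1$.

**The first term.** Set
$$\Delta=a\min\Big\{\frac{\ln k}n,\frac1k\Big\},\qquad L=\lceil A\ln k\rceil,$$
where the constants $a\in(0,p_0]$ and $A\ge6$ are chosen below. For $x\in[0,\Delta]^m$, define
$$P_x=\Big(x_1,\dots,x_m,\,1-\sum_ix_i\Big),\qquad S(x)=\sum_{i=1}^m\phi(x_i).$$
The last coordinate of $P_x$ lies in $[3/4,1]$, where $\phi$ is Lipschitz. So $\theta(P_x)=\phi(1)+S(x)+O(m\Delta)$.

Let $B=\max|S|\lesssim k\Delta^\alpha$. Let $T$ be $\hat\theta-\phi(1)$ clipped to $[-B,B]$, and put $h(x)=\mathbb E_{P_x}T$. Clipping cannot increase the distance to $S(x)$, so
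$$|h(x)-S(x)|\le r+Cm\Delta.\tag{6}$$

We show that $h$ is close to a polynomial of degree $L$ in each variable. It is the polynomial
$$h(x)=\sum_{\omega\in\{1,\dots,k\}^n}T(\omega)\prod_{j=1}^nP_x(\omega_j).$$
Fix all coordinates but one in $[0,\Delta]$, and let the remaining one be a complex number $z$ with $|z|=2\Delta$. Since $a\le1/4$,
$$|h|\le B\Big(\sum_{l=1}^k|P_x(l)|\Big)^n\le B(1+2|z|)^n\le Be^{4n\Delta}\le Bk.$$
By Cauchy's estimates, the coefficient of $z^j$ has modulus at most $Bk(2\Delta)^{-j}$. The terms of degree greater than $L$ therefore contribute at most $Bk2^{-L}$ on $[0,\Delta]$.

Now draw the coordinates of $x$ independently, and change their laws from $\nu_0$ to $\nu_1$ one at a time. Because the first $L$ moments agree, each change moves $\mathbb Eh(x)$ by at most $2Bk2^{-L}$. By Lemma 3, each change increases $\mathbb ES(x)$ by at least $c(\Delta/L^2)^\alpha$. Applying (6) before and after all $m$ changes gives
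$$r\ge m\Big(\frac\Delta{L^2}\Big)^\alpha\Big(c-CL^{2\alpha}k^22^{-L}-CL^{2\alpha}\Delta^{1-\alpha}\Big),\tag{7}$$
with $c,C$ independent of $a$ and $A$.

Since $A\ge6$, we have $k^22^{-L}\le(e^{1/3}/2)^L\le0.7^L$. Also $L\ge A\ln2$. So a large fixed $A$ makes the first subtracted term in (7) at most $c/3$ for all $k\ge2$. For this $A$, the quantity $L^{2\alpha}k^{\alpha-1}$ is bounded in $k$. Since $\Delta\le a/k$, a small fixed $a$ makes the second subtracted term at most $c/3$ as well. Finally, $\Delta\ge a\ln k/(n+k\ln k)$, so
$$r\gtrsim\frac k{\big((n+k\ln k)\ln k\big)^\alpha}.\tag{8}$$

**The second term.** This is the standard two-point argument. Let $P^t=(t/m,\dots,t/m,1-t)$. By (1), there is a constant $t_0\in(0,p_0/2]$ such that, for $0<t\le2t_0$,
$$\Big|\frac d{dt}\theta(P^t)\Big|=|\phi'(t/m)-\phi'(1-t)|\ge c(m/t)^{1-\alpha}-C\ge m^{1-\alpha}.$$
Take $P=P^{t_0}$ and $P'=P^{t_0+t_0/\sqrt n}$. The likelihood ratio $\Lambda$ of $n$ samples from $P'$ against $P$ satisfies
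$$\mathbb E_P\Lambda^2=\Big(1+\frac{t_0}{n(1-t_0)}\Big)^n\le e.$$
By the mean value theorem and Cauchy–Schwarz,
$$\frac{t_0m^{1-\alpha}}{\sqrt n}\le|\theta(P')-\theta(P)|=\Big|\mathbb E_P\big[\Lambda(\hat\theta-\theta(P))\big]-\mathbb E_{P'}\big[\hat\theta-\theta(P')\big]\Big|\le(\sqrt e+1)\,r.$$
Together with (8), this completes the proof of the Theorem. ∎

## 5. Proof of the Corollary

Since $\alpha<1$, we have $k\ln k\lesssim k^{1/\alpha}/\ln k$.

In case 1, it follows that $(n+k\ln k)\ln k\lesssim k^{1/\alpha}$. The lower bound of the Theorem then gives $R(n,k)\gtrsim1$.

In cases 2 and 3, it follows that $n\gtrsim k\ln k$. Hence $\ln k\lesssim\ln n$, and the two bounds of the Theorem match:
$$R(n,k)\asymp\frac{k^2}{(n\ln k)^{2\alpha}}+\frac{k^{2-2\alpha}}n.$$

Let $\alpha>1/2$. If $k^{2\alpha}\ge n^{2\alpha-1}$, then $\ln k\asymp\ln n$. Otherwise $k^2/n^{2\alpha}\le k^{2-2\alpha}/n$, so the second term dominates whichever logarithm appears in the first. Either way, (B) holds.

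Let $\alpha\le1/2$. Then $k^{2-2\alpha}/n\le k^2/(nk)^{2\alpha}$, so the first term dominates. Its ratio to the rate in (A) is $(\ln n/\ln k)^{2\alpha}$, which gives the remaining assertions. ∎
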